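\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}{Lemma}
\def\sm{\setminus}
\def\C{{\cal C}}

\newenvironment{proof}{\noindent{\it Proof. }}{\hfill$\Box$\vspace{2ex}}
\newenvironment{proof2}{\noindent{\it Proof. }}{\hfill$\Diamond$\vspace{2ex}}

\begin{document}

\title{Reed's conjecture for $2K_2$-free graphs and other graphs with no induced five-vertex path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reed conjectured that $\chi(G)\le\lceil\frac{\Delta(G)+\omega(G)+1}{2}\rceil$ for every graph $G$. We prove this for all $2K_2$-free graphs, and more generally for every $P_5$-free graph in which no edge is anticomplete to an odd antihole. For these graphs we obtain the stronger local and superlocal forms of the conjecture, proposed by King and by Edwards and King. The bounds are tight.
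\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\chi(G)$, $\omega(G)$ and $\Delta(G)$ for the chromatic number, clique number and maximum degree of a graph $G$. For a vertex $v$, let $N(v)$ be its set of neighbors, let $d(v)=|N(v)|$, and let $\omega(v)$ be the size of a largest clique containing $v$. Two disjoint sets of vertices are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A graph is \emph{perfect} if $\chi=\omega$ holds for each of its induced subgraphs.

The path and the cycle with $\ell$ vertices are denoted by $P_\ell$ and $C_\ell$. The disjoint union of $F$ and $F'$ is $F\cup F'$, and $2K_2=K_2\cup K_2$. An \emph{odd antihole} is an induced subgraph whose complement is an odd cycle of length at least five; in particular, an induced $C_5$ is one. A graph is \emph{$F$-free} if it has no induced copy of $F$, and \emph{$(F,F')$-free} if it has neither an induced $F$ nor an induced $F'$.

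In 1998 Reed \cite{Reed} conjectured that every graph satisfies
\[
\chi(G)\le\left\lceil\frac{\Delta(G)+\omega(G)+1}{2}\right\rceil .
\]
Put $\gamma(v)=\frac12(d(v)+\omega(v)+1)$. King \cite{King} proposed the stronger \emph{local} bound $\max_v\lceil\gamma(v)\rceil$. Edwards and King \cite{EK} proposed the still stronger \emph{superlocal} bound $\max_{uv\in E(G)}\lceil\frac12(\gamma(u)+\gamma(v))\rceil$, and proved it for quasi-line graphs and for graphs with no stable set of size three. Reed's bound is also known for claw-free graphs \cite{KR}, for graphs with disconnected complement \cite{Rabern1}, and for graphs with no induced odd cycle of length at least five \cite{AKS}.

For $P_5$-free graphs only partial results are known. Schiermeyer \cite{Sch} verified the conjecture for connected $P_5$-free graphs whose order is large compared with their clique number, and some subclasses are treated in \cite{AKS}. Chudnovsky, Karthick, Maceli and Maffray \cite{CKMM} proved it for $P_5$-free graphs in which no vertex is complete to an induced $P_4$. They deduced it from the inequality $\chi\le\lceil\frac{5\omega}{4}\rceil$. That route is closed in general. The chromatic number of a $P_5$-free graph is at most polynomial in its clique number \cite{Nguyen}, but it can have order $\omega^2/\log\omega$ \cite{Kim}. As far as we know, Reed's conjecture was open even for $2K_2$-free graphs, whose chromatic number also has no linear bound in terms of $\omega$.

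Let ${\cal G}$ be the class of $P_5$-free graphs $G$ such that, for every edge $uv$, the graph $G\sm(N(u)\cup N(v))$ is perfect. By the strong perfect graph theorem \cite{SPGT}, these are exactly the $P_5$-free graphs in which no edge is anticomplete to an odd antihole. (The proofs use only the first description.) Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G\in{\cal G}$ have at least one edge. Then $G$ has an edge $uv$ such that
\[
\chi(G)\le\frac{d(u)+\omega(u)+d(v)+\omega(v)}{4}+1 .
\]
Consequently $G$ satisfies the superlocal bound, the local bound and Reed's bound.
\end{theorem}

In a $2K_2$-free graph the vertices anticomplete to an edge form a stable set, so every such graph belongs to ${\cal G}$. Since $P_4$-free graphs are perfect, ${\cal G}$ also contains all $(P_5,K_2\cup P_4)$-free graphs. These include the $(P_5,K_1\cup P_4)$-free graphs and the graphs with no stable set of size three. For $2K_2$-free graphs the proof is algorithmic.

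\begin{theorem}\label{thm:2k2}
Every $2K_2$-free graph $G$ satisfies $\chi(G)\le\lceil\frac{\Delta(G)+\omega(G)+1}{2}\rceil$, and a coloring with at most this many colors can be found in polynomial time.
\end{theorem}

Complete graphs, $C_5$ and the complement of $C_7$ attain the bound of Theorem~\ref{thm:2k2}. For Theorem~\ref{thm:main}, take the usual example in which each vertex of $C_5$ is replaced by a clique of odd size $q$. This graph has no stable set of size three, so it lies in ${\cal G}$ and needs at least $\frac{5q+1}{2}$ colors. Each vertex has $d(v)=3q-1$ and $\omega(v)=2q$, so equality holds.

We do not settle Reed's conjecture for all $P_5$-free graphs. Theorem~\ref{thm:main} shows that a $P_5$-free counterexample would have to contain an edge anticomplete to an odd antihole.

\bigskip

The proof of Theorem~\ref{thm:main} rests on two statements. The first is structural. For a vertex $v$, let $M(v)=V(G)\sm(N(v)\cup\{v\})$.

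\begin{theorem}\label{thm:struc}
Let $G\in{\cal G}$, let $K$ be a maximum clique of $G$, and let $v\in K$. Then $G[K\cup M(v)]$ is $\omega(G)$-colorable.
\end{theorem}

To state the second we need some definitions. We regard a coloring as a partition $\C$ of $V(G)$ into non-empty stable sets, called \emph{classes}. A vertex that forms a class by itself is a \emph{singleton}, and $s(\C)$ is the number of singletons. The \emph{excess} of $\C$ is
\[
e(\C)=\sum_{Y\in\C,\ |Y|\ge2}(|Y|-2).
\]
Counting vertices gives
\begin{equation}\label{eq:count}
2|\C|=|V(G)|-e(\C)+s(\C).
\end{equation}
A coloring is \emph{extremal} if the triple
\[
\Phi(\C)=\Big(e(\C),\ -s(\C),\ \sum_{Y\in\C}|Y|^2\Big)
\]
is lexicographically maximum among all colorings of $G$. An extremal coloring need not have the minimum number of classes.

\begin{theorem}\label{thm:two}
Let $G$ be a $(P_5,K_2\cup C_5)$-free graph, and let $x,y$ be distinct singletons of an extremal coloring $\C$ of $G$. Then $xy\in E(G)$, and
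\[
d(x)+\omega(x)+d(y)+\omega(y)\ge 4|\C|-4 .
\]
\end{theorem}

Theorem~\ref{thm:struc} provides a coloring with large excess. By (\ref{eq:count}) this suffices when an extremal coloring has at most one singleton, and Theorem~\ref{thm:two} deals with the other case.

Some of the ideas have earlier sources. Coloring a vertex according to its non-neighbors in a maximum clique is due to Wagon \cite{Wagon}, and for $2K_2$-free graphs Theorem~\ref{thm:struc} follows at once from his argument. Classes containing a unique neighbor of a given vertex were used for Reed's conjecture in \cite{AKS}. The exchanges in Claim~\ref{cl:clique} are close to Rabern's lonely path lemma \cite{Rabern2}, and they play the role of the matching arguments used for graphs with no stable set of size three \cite{King,EK}.

\section{Proof of Theorem~\ref{thm:struc}}

A set $X$ of vertices of a graph $F$ is \emph{homogeneous} if each vertex outside $X$ is complete or anticomplete to $X$. Two disjoint homogeneous sets are complete or anticomplete to each other. Besides Hall's theorem, we use two classical results.
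\begin{itemize}
\item (Gallai \cite{Gallai}) If $|V(F)|\ge2$ and both $F$ and its complement are connected, then the maximal homogeneous sets different from $V(F)$ partition $V(F)$.
\item (Lov\'asz \cite{Lovasz}) Replacing the vertices of a perfect graph by cliques gives a perfect graph.
\end{itemize}
For a list assignment $L$ and a set $X$ of vertices, let $L(X)=\bigcup_{x\in X}L(x)$.

\begin{lemma}\label{lem:list}
Let $F$ be a graph with a list assignment $L$ such that:
\begin{enumerate}[(i)]\itemsep=1pt
\item $L(y)\cap L(z)\subseteq L(x)$ for every induced path $x$-$y$-$z$;
\item $|Q|\le|L(Q)|$ for every clique $Q$;
\item for any two distinct colors, the vertices whose lists contain both of them induce a perfect graph.
\end{enumerate}
Then $F$ has a proper coloring in which every vertex $x$ gets a color from $L(x)$.
\end{lemma}

\begin{proof}
We use induction on $|V(F)|$. Graphs with at most one vertex are covered by (ii), and components can be colored separately. So let $F$ be connected with at least two vertices. Partition $V(F)$ into homogeneous sets $D_1,\ldots,D_m$, with $m\ge2$, as follows.
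\begin{enumerate}[(A)]\itemsep=1pt
\item If the complement of $F$ is disconnected, take the vertex-sets of its components.
\item Otherwise take the maximal homogeneous sets different from $V(F)$.
\end{enumerate}
Let $S_i$ be the set of colors that belong to $L(D_i)\cap L(D_j)$ for some $j\ne i$ with $D_j$ complete to $D_i$.

We first show that every color $c\in S_i$ is in the list of every vertex of $D_i$. Choose $j$ as in the definition, and choose $y\in D_j$ with $c\in L(y)$.

In case (A), let $x,z\in D_i$ be non-adjacent, with $c\in L(z)$. Then $x$-$y$-$z$ is an induced path, so $c\in L(x)$ by (i). The assertion follows because the complement of $F[D_i]$ is connected.

In case (B), consider the subgraph induced by the vertices whose lists contain $c$, and let $X$ be the vertex-set of its component containing $y$. Suppose that some $x\notin X$ has both a neighbor and a non-neighbor in $X$. Then $X$ contains an edge with exactly one end adjacent to $x$. So $c\in L(x)$ by (i), and hence $x\in X$, a contradiction. Thus $X$ is homogeneous. Since it meets both $D_i$ and $D_j$, it equals $V(F)$. This proves the assertion. It also shows, as $F$ is connected, that in case (B) every $S_i$ equals the set $S$ of colors common to all lists.

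Let $t_i$ be the maximum of $|Q|-|L(Q)\sm S_i|$ over all cliques $Q\subseteq D_i$, the empty one included, and let $Q_i$ attain it. If the sets $D_i$ $(i\in J)$ are pairwise complete, then $\bigcup_{i\in J}Q_i$ is a clique, and (ii) gives
\[
\sum_{i\in J}|Q_i|\le\sum_{i\in J}|L(Q_i)\sm S_i|+\Big|\bigcup_{i\in J}S_i\Big| .
\]
Hence, for every such $J$,
\begin{equation}\label{eq:hall}
\sum_{i\in J}t_i\le\Big|\bigcup_{i\in J}S_i\Big| .
\end{equation}

Next we find sets $T_i\subseteq S_i$ with $|T_i|=t_i$, such that $T_i\cap T_j=\emptyset$ whenever $D_i$ is complete to $D_j$. In case (A) they exist by (\ref{eq:hall}) and Hall's theorem. In case (B), form a graph $R$ from $F$ by replacing each $D_i$ with a clique of size $t_i$. By (\ref{eq:hall}) we have $\omega(R)\le|S|$. If $|S|\le1$, then $R$ has no edges. If $|S|\ge2$, then $F$ is perfect by (iii), and so is $R$ by Lov\'asz's theorem. Either way $R$ can be colored with the colors of $S$, and we let $T_i$ be the set of colors used on the $i$-th clique.

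For $x\in D_i$ put $L_i(x)=(L(x)\sm S_i)\cup T_i$, which is a subset of $L(x)$. On $F[D_i]$ these lists satisfy (i) and (iii). They satisfy (ii) as well, since for a non-empty clique $Q\subseteq D_i$ we have $|L_i(Q)|=|L(Q)\sm S_i|+t_i\ge|Q|$. By induction, color each $F[D_i]$ from the lists $L_i$. Suppose that adjacent vertices of $D_i$ and $D_j$, with $i\ne j$, receive the same color. That color lies in $S_i\cap S_j$, and therefore in $T_i\cap T_j$, which is impossible. So the combined coloring is proper.
\end{proof}

We now prove Theorem~\ref{thm:struc}. Let $F=G[M(v)]$; note that $M(v)$ is disjoint from $K$. Use the vertices of $K$ as colors, and put $L(x)=K\sm N(x)$ for $x\in M(v)$. We check the hypotheses of Lemma~\ref{lem:list}.
\begin{enumerate}[(i)]\itemsep=1pt
\item Suppose that $x$-$y$-$z$ is an induced path of $F$ and that $b\in(L(y)\cap L(z))\sm L(x)$. Then $b\ne v$, and $v$-$b$-$x$-$y$-$z$ is an induced $P_5$, a contradiction.
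\item If $Q$ is a clique of $F$, then $Q\cup(K\sm L(Q))$ is a clique of $G$. Since $K$ is maximum, $|Q|\le|L(Q)|$.
\item Two distinct colors $b,b'$ are adjacent in $G$. The vertices whose lists contain both are anticomplete to $\{b,b'\}$, so they induce a perfect graph.
\end{enumerate}
Color $F$ by Lemma~\ref{lem:list}, and give each $b\in K$ the color $b$. This is an $\omega(G)$-coloring of $G[K\cup M(v)]$, and Theorem~\ref{thm:struc} is proved. \hfill$\Box$

\medskip

The conclusion of Theorem~\ref{thm:struc} fails for the $P_5$-free graph $K_2\cup C_5$, so the perfection hypothesis cannot be omitted there.

\section{Bounding the chromatic number}

\subsection{Colorings with two singletons}

Here we prove Theorem~\ref{thm:two}. Let $G,\C,x,y$ be as in its statement, and let $s=s(\C)$.

\begin{claim}\label{cl:nbr}
In any extremal coloring, each singleton has a neighbor in every other class. In particular, the singletons form a clique.
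\end{claim}

\begin{proof2}
Otherwise we could merge a singleton with another class. If that class has size at least two, the excess increases. If it has size one, the excess is unchanged and the number of singletons decreases.
\end{proof2}

Thus $xy\in E(G)$. Suppose that a singleton $z$ of an extremal coloring has exactly one neighbor $u$ in a class $Y$ with $|Y|\ge2$. To \emph{swap $z$ into $Y$} is to replace $\{z\}$ and $Y$ by $\{u\}$ and $(Y\sm\{u\})\cup\{z\}$. The sizes of the classes do not change, so the new coloring is extremal too.

For $Y\in\C$ and a vertex $z$, write $d_Y(z)=|N(z)\cap Y|$. Define
\begin{align*}
{\cal A}_x&=\{Y\in\C : |Y|=2,\ d_Y(x)=1\},\\
{\cal B}_x&=\{Y\in\C : |Y|\ge3,\ d_Y(x)=1,\ d_Y(y)\le2\},
\end{align*}
and define ${\cal A}_y$ and ${\cal B}_y$ by exchanging the roles of $x$ and $y$.

\begin{claim}\label{cl:deg}
$d(x)+d(y)\ge4|\C|-2s-2-|{\cal A}_x|-|{\cal A}_y|-|{\cal B}_x|-|{\cal B}_y|$.
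\end{claim}

\begin{proof2}
Each of $x,y$ is adjacent to $s-1$ singletons. Let $Y$ be one of the $|\C|-s$ classes of size at least two. By Claim~\ref{cl:nbr}, both $d_Y(x)$ and $d_Y(y)$ are positive. So $d_Y(x)+d_Y(y)$ is at least $4$ minus the number of the families ${\cal A}_x,{\cal A}_y,{\cal B}_x,{\cal B}_y$ that contain $Y$. Summing over $Y$ proves the claim.
\end{proof2}

Let $U$ be the set consisting of the unique neighbor of $x$ in each member of ${\cal B}_x$. The next claim is the only one that uses the forbidden induced subgraphs.

\begin{claim}\label{cl:heads}
$U$ is a clique, and it is complete to the set of singletons of $\C$.
\end{claim}

\begin{proof2}
Every $u\in U$ is adjacent to $x$. After $x$ is swapped into its class, $u$ is a singleton. So by Claim~\ref{cl:nbr} it is adjacent to all other singletons of $\C$, and in particular to $y$.

Suppose that two distinct vertices $u_1,u_2\in U$ are non-adjacent, and let $Y_1,Y_2$ be their classes. If $d_{Y_1}(y)=1$, we swap $y$ into $Y_1$ and $x$ into $Y_2$. This makes both $u_1$ and $u_2$ singletons, contrary to Claim~\ref{cl:nbr}. So, by symmetry, for $i=1,2$ the vertex $y$ has exactly two neighbors in $Y_i$, namely $u_i$ and a vertex $p_i$. Let $Z_i=Y_i\sm\{u_i,p_i\}$. Then $Z_i$ is non-empty and anticomplete to $\{x,y\}$, and $xp_i\notin E(G)$. We proceed in four steps. Each statement also holds with the subscripts $1$ and $2$ exchanged.

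\smallskip
\noindent(a) \emph{If $a_2\in Z_2$ has a neighbor $a_1\in Z_1$, then $a_2$ is adjacent to neither $p_1$ nor $u_1$.}

We have $a_2p_1\notin E(G)$, since otherwise $x$-$y$-$p_1$-$a_2$-$a_1$ is an induced $P_5$. Then $a_2u_1\notin E(G)$, since otherwise $p_1$-$y$-$u_1$-$a_2$-$a_1$ is an induced $P_5$.

\smallskip
\noindent(b) \emph{$u_1$ is adjacent to $p_2$.}

Suppose not, and let $W$ be the set of vertices of $Z_2$ that have a neighbor in $Z_1$. By (a), the three sets
\[
W\cup\{u_1,u_2,p_2\},\qquad Z_1\cup(Z_2\sm W)\cup\{y\},\qquad \{x,p_1\}
\]
are stable. They partition $Y_1\cup Y_2\cup\{x,y\}$, and each has at least two vertices. So together they contribute $|Y_1|+|Y_2|-4$ to the excess. Using them in place of $Y_1,Y_2,\{x\},\{y\}$ preserves the excess and removes two singletons, a contradiction.

\smallskip
\noindent(c) \emph{$Z_1$ is anticomplete to $Z_2$.}

By (b), $p_1$-$u_2$-$x$-$u_1$-$p_2$ is a path, and its only possible chord is $p_1p_2$. As $G$ is $P_5$-free, these five vertices induce a $C_5$. By (a), an edge between $Z_1$ and $Z_2$ would be anticomplete to this cycle. This is impossible, because $G$ is $(K_2\cup C_5)$-free.

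\smallskip
\noindent(d) \emph{$p_1$ has a neighbor in $Z_2$.}

Suppose not. Then by (c) we can replace $Y_1,Y_2,\{x\}$ with the stable sets
\[
Z_1\cup Z_2\cup\{x,p_1\},\qquad\{u_1,u_2\},\qquad\{p_2\}.
\]
The excess and the number of singletons are unchanged. The sum of the squares of the class sizes increases by $2(|Y_1|-2)(|Y_2|-2)>0$, a contradiction.

\smallskip
By (d), choose $a_2\in Z_2$ adjacent to $p_1$, and $a_1\in Z_1$ adjacent to $p_2$. Then $a_1u_2\in E(G)$, since otherwise $u_2$-$x$-$u_1$-$p_2$-$a_1$ is an induced $P_5$. Similarly $a_2u_1\in E(G)$. Now by (c), $a_1$-$u_2$-$x$-$u_1$-$a_2$ is an induced $P_5$, a contradiction.
\end{proof2}

\begin{claim}\label{cl:clique}
$\omega(x)\ge s-1+|{\cal B}_x|+|{\cal A}_y|$.
\end{claim}

\begin{proof2}
Write each $Y\in{\cal A}_y$ as $\{h_Y,t_Y\}$, where $h_Y$ is the neighbor of $y$. The vertices $t_Y$ are pairwise adjacent. Indeed, if $t_Y$ and $t_{Y'}$ were not adjacent, then replacing $Y,Y',\{y\}$ by $\{y,t_Y,t_{Y'}\},\{h_Y\},\{h_{Y'}\}$ would increase the excess.

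We maintain a clique $Q$ and a family ${\cal R}\subseteq{\cal A}_y$ with the following property.
\begin{quote}
$(*)$ For every $q\in Q$ there is an extremal coloring $\C_q$ in which $q$ and $y$ are distinct singletons and every member of ${\cal R}$ is a class.
\end{quote}
Initially ${\cal R}={\cal A}_y$, and $Q$ consists of $U$ and the singletons of $\C$ other than $y$. By Claims~\ref{cl:nbr} and~\ref{cl:heads}, $Q$ is a clique. It contains $x$ and has size $s-1+|{\cal B}_x|$. Property $(*)$ holds: if $q$ is a singleton of $\C$ we take $\C_q=\C$, and if $q\in U$ we swap $x$ into the class of $q$.

Suppose that, for some $Y\in{\cal R}$, the vertex $t_Y$ has a non-neighbor $q\in Q$. We add $h_Y$ to $Q$ and delete $Y$ from ${\cal R}$, and we check that the conditions are preserved. Let $q'$ be any old vertex of $Q$. Swapping $y$ into $Y$ in $\C_{q'}$ makes both $h_Y$ and $q'$ singletons, so they are adjacent by Claim~\ref{cl:nbr}. Hence $Q$ is still a clique. In particular $h_Y$ is the unique neighbor of $q$ in $Y$. Swapping $q$ into $Y$ in $\C_q$ gives the coloring that $(*)$ requires for $h_Y$.

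Repeat this step as long as possible. At the end, $Q\cup\{t_Y:Y\in{\cal R}\}$ is a clique. It consists of the initial clique and one vertex from each member of ${\cal A}_y$, and the claim follows.
\end{proof2}

By symmetry, $\omega(y)\ge s-1+|{\cal B}_y|+|{\cal A}_x|$. Adding this to the inequalities of Claims~\ref{cl:deg} and~\ref{cl:clique} gives
\[
d(x)+d(y)+\omega(x)+\omega(y)\ge4|\C|-4 .
\]
This proves Theorem~\ref{thm:two}. \hfill$\Box$

\subsection{Coloring the class ${\cal G}$}

\noindent{\bf Proof of Theorem~\ref{thm:main}.} Let $\C$ be an extremal coloring of $G$. Since $C_5$ is not perfect, $G$ is $(K_2\cup C_5)$-free. If $s(\C)\ge2$, then by Theorem~\ref{thm:two} any two singletons form an edge as required.

So assume that $s(\C)\le1$. Let $K$ be a maximum clique, and let $v\in K$. By Theorem~\ref{thm:struc}, the set $K\cup M(v)$ can be partitioned into $|K|$ stable sets. Make every other vertex a singleton. The resulting coloring has excess at least
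\[
|K\cup M(v)|-2|K|=|V(G)|-1-d(v)-|K| ,
\]
and so $e(\C)$ is at least this large. Now (\ref{eq:count}) gives
\begin{equation}\label{eq:one}
2|\C|\le|V(G)|-e(\C)+1\le d(v)+|K|+2 .
\end{equation}
This holds for every $v\in K$, and $\omega(v)=|K|\ge2$ for all these vertices. Adding (\ref{eq:one}) for two vertices of $K$ gives the required edge.

In both cases we have an edge $uv$ with $\chi(G)\le\frac12(\gamma(u)+\gamma(v))+\frac12$. Since $\chi(G)$ is an integer, it follows that $\chi(G)\le\lceil\frac12(\gamma(u)+\gamma(v))\rceil$. This is the superlocal bound, and it implies the other two. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem~\ref{thm:2k2}.} The inequality follows from Theorem~\ref{thm:main}, as it is trivial for edgeless graphs. We describe the algorithm, which does not need a maximum clique.

Start with any non-empty clique $K$ and any $v\in K$. Let $X$ be the set of vertices of $M(v)$ that are complete to $K\sm\{v\}$. If $X$ contains an edge, replace $v$ by its two ends and start again with this larger clique. Eventually $X$ is stable. Then give each $b\in K$ the color $b$, give $X$ the color $v$, and color each remaining vertex of $M(v)$ with one of its non-neighbors in $K\sm\{v\}$. This coloring is proper because $G$ is $2K_2$-free. Making all other vertices singletons, we obtain a coloring $\C$ with $e(\C)\ge|V(G)|-1-d(v)-|K|$.

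While $\C$ has at least two singletons, choose two of them, $x$ and $y$, and carry out the proof of Theorem~\ref{thm:two}. That proof uses extremality only to exclude explicit recolorings, of $\C$ or of the polynomially many colorings that it builds from $\C$ by swaps. So in polynomial time it either produces a coloring with larger $\Phi$, or shows that
\[
4|\C|-4\le d(x)+\omega(x)+d(y)+\omega(y).
\]
In the first case we replace $\C$ by the new coloring and continue, and in the second we stop.

The triple $\Phi$ takes $O(|V(G)|^4)$ values, so the process ends in polynomial time. The excess never decreases, so if the process ends with at most one singleton then (\ref{eq:one}) holds. In both cases $2|\C|\le\Delta(G)+\omega(G)+2$, that is, $|\C|\le\lceil\frac{\Delta(G)+\omega(G)+1}{2}\rceil$. \hfill$\Box$

\end{document}
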